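\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\sop}[1]{\ensuremath{\mathrm{SOP}_{#1}}}
\newcommand{\nsop}[1]{\ensuremath{\mathrm{NSOP}_{#1}}}
\newcommand{\lam}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Tr}{\mathcal T}

\title{\sop2 and saturation, formula by formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the theorem of D\v zamonja--Shelah and Shelah--Usvyatsov that $\lhd^*$-maximality implies \sop2. Let $\lam$ be regular and uncountable, with $2^\lam=\lam^+$. We show that every theory of size at most $\lam$ has a $\lam$-compact model which is $\lam^+$-saturated for exactly those formulas none of whose finite conjunctions has \sop2. So the implication holds for single formulas, for all of them at once, and over the largest possible amount of ambient saturation. The statement is false for $\lam=\aleph_0$. We do not remove the assumption $2^\lam=\lam^+$.
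\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We take up the question, studied in \cite{DS} and \cite{SU}, of how much saturation can be forced on a model by asking that some of its types be realized. The answer is governed by \sop2, so we begin with the definitions.

Theories are complete and have infinite models. The letters $x,y,a,b$ may denote finite tuples. In a tree, $\unlhd$ is the order, $\perp$ is incomparability and $\wedge$ is the meet.

\begin{dfn}
\begin{enumerate}
\item A formula $\theta(x;y)$ has \sop2 in $T$ if in some model of $T$ there are $b_\tau$, for $\tau\in 2^{<\omega}$, such that $\{\theta(x;b_{\beta\rest l}):l<\omega\}$ is consistent for each $\beta\in2^\omega$, while $\{\theta(x;b_\tau),\theta(x;b_{\tau'})\}$ is inconsistent whenever $\tau\perp\tau'$. The theory is \nsop2 if no formula has \sop2 in it.
\item Let $\Delta$ be a set of formulas $\ph(x;y)$ with a common $x$. A \emph{conjunction from $\Delta$} is a formula $\bigwedge_{l<k}\ph_l(x;y_l)$ with $\ph_l\in\Delta$ and the $y_l$ disjoint. Repetitions among the $\ph_l$ are allowed. We call $\Delta$ \emph{tame} if no conjunction from $\Delta$ has \sop2. A formula $\ph$ is tame if $\{\ph\}$ is.
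\end{enumerate}
\end{dfn}

\begin{dfn}
\begin{enumerate}
\item A \emph{$\Delta$-type} over $M$ is a finitely satisfiable set of formulas $\ph(x;a)$ with $\ph\in\Delta$ and $a$ from $M$. We say $M$ is \emph{$(\mu,\Delta)$-saturated} if it realizes all its $\Delta$-types of size less than $\mu$.
\item $M$ is \emph{$\kappa$-compact} if it realizes every finitely satisfiable set of fewer than $\kappa$ formulas over $M$. For theories of size less than $\kappa$ this is $\kappa$-saturation.
\item $T_1\lhd^*_{\mu,\kappa}T_2$ means that some theory $T^*$ of size less than $\mu$ interprets $T_1$ and $T_2$ so that the following holds in every $\kappa$-compact model of $T^*$: if the interpreted model of $T_2$ is $\mu$-saturated, then so is the interpreted model of $T_1$. We omit $\kappa$ when $\kappa=0$.
\item $(T_1,\ph_1)\lhd^*_{\mu,\kappa}(T_2,\ph_2)$ is defined in the same way, with $(\mu,\ph_l)$-saturation for the model of $T_l$.
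\end{enumerate}
\end{dfn}

The order $\lhd^*$ is due to Shelah \cite{Sh}, and the version for formulas is from \cite{SU}. Increasing $\kappa$ makes the relation easier to satisfy, and so makes a non-maximality theorem stronger. Here is what is known about the maximal class.

\begin{fct}\label{known}
\begin{enumerate}
\item \textup{(\cite{DS}, \cite{SU})} Let $\lam$ be regular and large enough, with $2^\lam=\lam^+$. If $T$ is $\lhd^*_{\lam^+}$-maximal, then $T$ has \sop2.
\item \textup{(\cite{MS2}, see also \cite{U})} A countable theory with \sop2 is $\lhd^*_{\lam^+}$-maximal among countable theories, for every infinite $\lam$.
\end{enumerate}
\end{fct}

Ulrich \cite{U} extended (1), for countable theories, to $\kappa=\aleph_1$. Mutchnik \cite{Mu} and Chernikov \cite{C} have since shown that \sop1, \sop2 and \sop3 coincide for theories. For formulas the picture is different: Ahn and Kim \cite{AK} constructed a tame formula which has \sop1. At the level of formulas, Shelah and Usvyatsov proved a result in the direction of (2), namely that a formula with \sop2 is above the order of the generic tree. Our main theorem gives the other direction.

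\begin{thm}\label{main}
Let $\lam$ be regular and uncountable, with $2^\lam=\lam^+$, and let $|T^*|\le\lam$. Then $T^*$ has a $\lam$-compact model $M$ of size $\lam^+$ such that, for every set $\Delta$ of fewer than $\lam$ formulas,
\[
M\text{ is }(\lam^+,\Delta)\text{-saturated}\iff\Delta\text{ is tame}.
\]
\end{thm}

This goes beyond Fact \ref{known}(1) and Ulrich's extension in three ways.
\begin{itemize}
\item The hypothesis concerns only the formulas to be saturated. They may belong to a theory with \sop2, and may themselves have \sop1.
\item One model serves for all tame sets together, and fails for all the others.
\item The model is $\lam$-compact, which is best possible, since a $\lam^+$-compact model is $(\lam^+,\Delta)$-saturated for every $\Delta$.
\end{itemize}
The theorem also applies from $\lam=\aleph_1$ on, and Proposition \ref{omega} shows that it fails at $\aleph_0$.

The result one would most like is Fact \ref{known}(1) with no cardinal arithmetic, or the conjecture of Malliaris and Shelah \cite{MS1} that \sop2 characterizes maximality in Keisler's order. We prove neither. Everything below holds in ZFC except for one counting step in the proof of Theorem \ref{main}.

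Section 2 contains a criterion for a conjunction to have \sop2. It is a form of the implication from $\mathrm{SOP}''_2$ to \sop2 in \cite{SU}, and the argument by a minimal inconsistent configuration is theirs. We give a full proof because theirs quotes an indiscernibility statement (\cite[2.11]{DS} for $t=2$) which the revised arXiv version of \cite{DS} reports to be incorrect.

Section 3 proves the theorem. The plan of realizing types one at a time while omitting a type of size $\lam$ comes from \cite{DS}, and working inside nonstandard models of set theory follows \cite{SU} and \cite{U}. The main step is Proposition \ref{step}. It realizes any tame type over any model of size $\lam$ without bounding a given unbounded chain.

We need one Ramsey theorem, which goes back to Leeb; see \cite{TT} and \cite{Sc}.

\begin{fct}\label{ramsey}
The finite substructures of $(\omega^{<\omega},\unlhd,\wedge,<_{\rm lex})$ form a Ramsey class. Hence for each finite substructure $B$ there is a finite substructure $C$ such that, for every colouring of the subsets of $C$ in two colours, there is a copy of $B$ in $C$ on whose subsets the colour depends only on the quantifier-free type.
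\end{fct}

Here finite sets are listed in lexicographic order. The second sentence follows from the first by colouring each substructure with the list of colours of its subsets, and treating the finitely many isomorphism types in turn.

\section{\sop2 from labelled trees}

Fix a theory $T$, a formula $\theta(x;y)$ and $n\ge1$.

\begin{dfn}
Let $S$ be a subset of $\omega^{<\omega}$.
\begin{enumerate}
\item An \emph{$n$-fork} in $S$ is a set $\{\tau_\sigma:\sigma\in2^{\le n},\ \sigma\ne\emptyset\}\subseteq S$ such that $\tau_\sigma\lhd\tau_{\sigma'}$ when $\sigma\lhd\sigma'$, and $\tau_{\sigma\cat0}\perp\tau_{\sigma\cat1}$ for all $\sigma\in2^{<n}$.
\item A \emph{labelling} of $S$ assigns a tuple $a_s$, from a model of $T$, to each $n$-element chain $s\subseteq S$. For $A\subseteq S$ we put
\[
\Gamma(A)=\{\theta(x;a_s):s\subseteq A\text{ is an $n$-element chain}\}.
\]
\item The labelling is \emph{separating} if $\Gamma(A)$ is consistent for every chain $A$ and inconsistent for every $n$-fork $A$.
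\end{enumerate}
\end{dfn}

\begin{prp}\label{comb}
If $2^{\le k}\setminus\{\emptyset\}$ has a separating labelling for every $k$, then some conjunction from $\{\theta\}$ has \sop2.
\end{prp}

\begin{proof}
Separating labellings pull back along maps which preserve $\lhd$ and $\perp$. So every finite subset of $\omega^{<\omega}$ has one. By Fact \ref{ramsey} and compactness, $\omega^{<\omega}$ has a separating labelling for which the consistency of $\Gamma(A)$, for finite $A$, depends only on the quantifier-free type of $A$.

Call a finite set $A$ \emph{plain} if
\begin{itemize}
\item[(a)] the meet of two incomparable members of $A$ is never in $A$, and
\item[(b)] each node has at most two immediate successors lying weakly below members of $A$.
\end{itemize}
The $n$-fork given by $\tau_\emptyset=\emptyset$ and $\tau_{\sigma\cat\varepsilon}=\tau_\sigma\cat\langle0,\varepsilon\rangle$ is plain. So we may choose a plain $A$, with $\Gamma(A)$ inconsistent, having as few maximal elements as possible. It is not a chain.

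Let $\rho$ be maximal among the meets of incomparable members of $A$. Then $\rho\notin A$, and the members of $A$ above $\rho$ form two nonempty chains $C_0<_{\rm lex}C_1$, which split at $\rho$. Put $A^-=A\setminus(C_0\cup C_1)$ and $m=\max(|C_0|,|C_1|)$. No member of $A^-$ extends $\rho$, so
\begin{equation}\label{meets}
\nu\wedge\nu'=\nu\wedge\rho\qquad\text{whenever }\nu\in A^-\text{ and }\rho\unlhd\nu'.
\end{equation}
For $\tau\in2^{<\omega}$ define nodes $\rho_\tau$ and chains $D_\tau$ by
\[
\rho_\emptyset=\rho,\qquad
\rho_{\tau\cat\varepsilon}=\rho_\tau\cat0^m\cat\varepsilon,\qquad
D_\tau=\{\rho_\tau\cat0^t:1\le t\le m\}.
\]
The number of $n$-element chains in $A^-\cup D_\tau$ does not depend on $\tau$. So the formulas $\bigwedge\Gamma(A^-\cup D_\tau)$ are instances of a single conjunction from $\{\theta\}$. We check that they witness \sop2.

Let $\beta\in2^\omega$ and $r<\omega$. The set $E=\bigcup_{l\le r}D_{\beta\rest l}$ is a chain above $\rho$. By \eqref{meets}, $A^-\cup E$ is plain, and it has one maximal element fewer than $A$. Hence $\Gamma(A^-\cup E)$ is consistent, and it contains $\Gamma(A^-\cup D_{\beta\rest l})$ for all $l\le r$.

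Now let $\tau\perp\tau'$ with $\tau<_{\rm lex}\tau'$. Choose $C_0'\subseteq D_\tau$ and $C_1'\subseteq D_{\tau'}$ of sizes $|C_0|$ and $|C_1|$. These chains split at a node extending $\rho$. By \eqref{meets}, the set $A'=A^-\cup C_0'\cup C_1'$ has the same quantifier-free type as $A$, so $\Gamma(A')$ is inconsistent. Every chain in $A'$ misses $C_0'$ or $C_1'$. Therefore
\[
\Gamma(A')\subseteq\Gamma(A^-\cup D_\tau)\cup\Gamma(A^-\cup D_{\tau'}),
\]
and the right-hand side is inconsistent.
\end{proof}

\section{Tame types and the $\lhd^*$-order}

Throughout this section $\lam$ is regular and uncountable and $|T^*|\le\lam$, except in Proposition \ref{omega}. We first place $T^*$ inside a theory with enough coding.

Let $M_*$ be an $\aleph_1$-saturated model of $T^*$. For each formula $\theta$ with \sop2, choose a witness $b^\theta=\langle b^\theta_\tau:\tau\in2^{<\omega}\rangle$ in $M_*$. Take a regular $\chi$ with all these objects in $H(\chi)$. Let $T^+$ be the theory of $(H(\chi),\in)$ with constants for the universe of $M_*$, for the set defined in $M_*$ by each formula, and for each $b^\theta$. Then $|T^+|\le\lam$, and each $N\models T^+$ interprets a model $M^N$ of $T^*$.

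Given a nonstandard natural number $n^*$ of $N$, let $\Tr^N$ be the tree $2^{\le n^*}$ as computed in $N$. Since $N$ regards it as finite, each nonempty definable chain in it has a greatest element. Definability always allows parameters.

\begin{prp}\label{start}
There are $N_0\models T^+$ of size $\lam$, a nonstandard $n^*\in N_0$, and an increasing sequence $\langle\eta_i:i<\lam\rangle$ in $\Tr^{N_0}$ which has no upper bound there.
\end{prp}

\begin{proof}
Start with a model $N^0$ of size $\lam$ containing a nonstandard $n^*$. We build a continuous elementary chain $\langle N^i:i<\lam\rangle$ of models of size $\lam$, together with nodes $\eta_i\in N^{i+1}$, such that
\begin{itemize}
\item $\eta_k\lhd\eta_i$ for $k<i$,
\item $n^*-\operatorname{len}(\eta_i)$ is nonstandard, and
\item no node of $\Tr^{N^i}$ extends $\eta_i$.
\end{itemize}
These demands on $\eta_i$ are finitely satisfiable in $N^i$. Indeed, suppose a finite part mentions at most $l\ge1$ nodes to be avoided, and let $\eta$ be the longest $\eta_k$ mentioned, or the root if there is none. One of the $2^l$ extensions of $\eta$ by $l$ digits is extended by none of the $l$ nodes. Let $N_0$ be the union of the chain.
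\end{proof}

We fix $N_0$, $n^*$ and the $\eta_i$ from now on.

\begin{dfn}
A model $N$ is \emph{admissible} if $N_0\prec N$, $|N|=\lam$, and $\langle\eta_i:i<\lam\rangle$ has no upper bound in $\Tr^N$.
\end{dfn}

The union of an elementary chain of at most $\lam$ admissible models is admissible. Moreover, if $N$ is admissible, then
\begin{equation}\label{split}
\parbox{0.8\textwidth}{every definable $Z\subseteq\Tr^N$ which contains $\eta_i$ for unboundedly many $i$ has two incomparable elements.}
\end{equation}
Otherwise the greatest element of $Z$ would bound the sequence.

We shall extend admissible models by internal ultrapowers. Let $N$ be admissible and let $x$ be a tuple of variables. Let $X\in N$ be the set of tuples from $M^N$ of the length of $x$, and let $\theta(X;a)\in N$ be its subset defined by $\theta(x;a)$. Let $\mathcal H$ consist of all $h\in N$ which $N$ regards as functions from $X$ to $\Tr^N$. For $h\in\mathcal H$ and $\nu\in\Tr^N$ put
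\[
[\nu\unlhd h]=\{c\in X:\nu\unlhd h(c)\}\in N.
\]
The sets $[\eta_i\unlhd h]$ decrease as $i$ increases.

Let $D$ be an ultrafilter on the subsets of $X$ which belong to $N$. The functions in $N$ with domain $X$, taken modulo $D$, form a model $N_D$ of size $\lam$. \L o\'s's theorem holds, since $H(\chi)$ contains the necessary choice functions, and so $N\prec N_D$. The class of the identity function satisfies $\theta(x;a)$ if and only if $\theta(X;a)\in D$. Every node of $\Tr^{N_D}$ is represented by a member of $\mathcal H$. Thus $N_D$ is admissible provided that
\begin{equation}\label{avoid}
\text{for every }h\in\mathcal H\text{ there is }i<\lam\text{ with }[\eta_i\unlhd h]\notin D.
\end{equation}

\begin{prp}\label{smalltypes}
If $N$ is admissible and $p(x)$ is a finitely satisfiable set of fewer than $\lam$ formulas over $M^N$, then $p$ is realized in an admissible extension of $N$.
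\end{prp}

\begin{proof}
For each finite $u\subseteq p$ choose $c_u\in X$ realizing $u$. Let $E$ be an ultrafilter on the finite subsets of $p$ which contains $\{u:u_0\subseteq u\}$ for each finite $u_0\subseteq p$. Put $Y\in D$ if and only if $\{u:c_u\in Y\}\in E$. Then $N_D$ realizes $p$. Given $h\in\mathcal H$, there are fewer than $\lam$ nodes $h(c_u)$, and each fails to extend some $\eta_i$. By regularity a single $i$ serves for all $u$, which gives \eqref{avoid}.
\end{proof}

We come to the main step.

\begin{prp}\label{step}
Let $\Delta$ be tame with $|\Delta|<\lam$, let $N$ be admissible, and let $p(x)$ be a $\Delta$-type over $M^N$. Then $p$ is realized in an admissible extension of $N$.
\end{prp}

\begin{proof}
We may assume $p\neq\emptyset$. For a conjunction $\theta=\bigwedge_{l<k}\ph_l(x;y_l)$ from $\Delta$, let $P_\theta$ be the set of tuples $\langle a_l:l<k\rangle$ such that $\ph_l(x;a_l)\in p$ for all $l$. For $Y\in N$ with $Y\subseteq X$ we define, by induction on $n<\omega$:
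\begin{itemize}
\item $Y$ is \emph{$(0,\theta)$-small} if $Y\cap\theta(X;a)=\emptyset$ for some $a\in P_\theta$;
\item $Y$ is \emph{$(n+1,\theta)$-small} if for some $h\in\mathcal H$, the set $Y\setminus[\eta_i\unlhd h]$ is $(n,\theta)$-small for every $i<\lam$.
\end{itemize}
By induction on $n$, a subset of an $(n,\theta)$-small set is $(n,\theta)$-small. Call $Y$ \emph{large} if it is not $(n,\theta)$-small for any $n$ and $\theta$.

\begin{clm}\label{c1}
If $Y$ is large and $h\in\mathcal H$, then $Y\setminus[\eta_i\unlhd h]$ is large for all sufficiently large $i<\lam$.
\end{clm}

\begin{proof}
Suppose not. There are fewer than $\lam$ pairs $(n,\theta)$, so for one of them $Y\setminus[\eta_i\unlhd h]$ is $(n,\theta)$-small for unboundedly many $i$. These sets increase with $i$, so all of them are $(n,\theta)$-small. Hence $Y$ is $(n+1,\theta)$-small, a contradiction.
\end{proof}

\begin{clm}\label{c2}
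$X$ is large.
\end{clm}

\begin{proof}
Suppose that $X$ is $(n,\theta)$-small. As $p$ is finitely satisfiable, $n\ge1$. Unwinding the definition gives $h_{\bar\imath}\in\mathcal H$ for $\bar\imath\in\lam^{<n}$, and $a_{\bar\imath}\in P_\theta$ for $\bar\imath=\langle i_0,\dots,i_{n-1}\rangle\in\lam^n$, such that
\begin{equation}\label{cover}
\theta(X;a_{\bar\imath})\subseteq\bigcup_{l<n}[\eta_{i_l}\unlhd h_{\bar\imath\rest l}].
\end{equation}
We shall construct the labellings required by Proposition \ref{comb}.

For $m<\omega$, an \emph{approximation of length $m$} is a finite tuple $u$ of elements of $N$ consisting of
\begin{itemize}
\item nodes $\nu_0\unlhd\dots\unlhd\nu_{m-1}$ of $\Tr^N$,
\item functions $h_s\in\mathcal H$, for $s\subseteq m$ with $|s|<n$, and
\item tuples $a_s$ from $M^N$, for $s\subseteq m$ with $|s|=n$,
\end{itemize}
subject to two conditions:
\begin{itemize}
\item[(i)] the formulas $\theta(x;a_s)$ have a common solution in $X$;
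\item[(ii)] if $s=\{t_0<\dots<t_{n-1}\}$, then
\[
\theta(X;a_s)\subseteq\bigcup_{l<n}[\nu_{t_l}\unlhd h_{\{t_0,\dots,t_{l-1}\}}].
\]
\end{itemize}
For each $m$, the approximations of length $m$ form a definable set. A \emph{successor} of $u$ is an approximation of length $m+1$ which has all the entries of $u$ in the same places.

Every sequence $i_0<\dots<i_{m-1}<\lam$ gives an approximation: take $\nu_t=\eta_{i_t}$, and let $h_s$ and $a_s$ be the objects of \eqref{cover} indexed by $\langle i_t:t\in s\rangle$. Condition (i) holds because $p$ is finitely satisfiable, and (ii) is \eqref{cover}. Call these approximations \emph{genuine}.

Declare every approximation to be \emph{$0$-branching}. Declare $u$ to be \emph{$(k+1)$-branching} if it has two $k$-branching successors whose last nodes are incomparable. For fixed $m$ and $k$ this is a first order property of $u$.

We show by induction on $k$ that all genuine approximations are $k$-branching. Let $u$ be genuine, and let $Z$ be the set of last nodes of its $k$-branching successors. Then $Z$ is definable. By the induction hypothesis, applied to the genuine successors of $u$, it contains $\eta_i$ for all sufficiently large $i$. By \eqref{split}, $u$ is $(k+1)$-branching.

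Now fix $k$. Starting from the genuine approximation of length $0$, we obtain approximations $u_\tau$, for $\tau\in2^{\le k}$, such that $u_{\tau\cat0}$ and $u_{\tau\cat1}$ are successors of $u_\tau$ with incomparable last nodes. For $\tau\neq\emptyset$ let $\nu(\tau)$ be the last node of $u_\tau$. The nodes of an approximation increase, so $\tau\perp\tau'$ implies $\nu(\tau)\perp\nu(\tau')$.

Let $s$ be a chain in $2^{\le k}\setminus\{\emptyset\}$ with at most $n$ elements. Choose $\tau$ extending all its members, and consider the entry of $u_\tau$ with index $\{\operatorname{len}(\tau')-1:\tau'\in s\}$. It does not depend on the choice of $\tau$. Call it $h_s$ if $|s|<n$, and $a_s$ if $|s|=n$. We claim that the $a_s$ form a separating labelling.

If $A$ is a chain, all the parameters of $\Gamma(A)$ occur in a single $u_\tau$, so $\Gamma(A)$ is consistent by (i).

Let $A=\{\tau_\sigma\}$ be an $n$-fork, and suppose that $c\in X$ realizes the finite set $\Gamma(A)$. We define $\sigma\in2^n$ one digit at a time. Given $\sigma\rest l$, put $s_l=\{\tau_{\sigma\rest1},\dots,\tau_{\sigma\rest l}\}$, so that $s_0=\emptyset$. The node $h_{s_l}(c)$ extends at most one of the incomparable nodes $\nu(\tau_{(\sigma\rest l)\cat0})$ and $\nu(\tau_{(\sigma\rest l)\cat1})$. Choose $\sigma(l)$ so that it does not extend $\nu(\tau_{\sigma\rest(l+1)})$. At the end we have $c\in\theta(X;a_{s_n})$, but $c$ lies in none of the sets $[\nu(\tau_{\sigma\rest(l+1)})\unlhd h_{s_l}]$ for $l<n$. This contradicts (ii).

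By Proposition \ref{comb}, a conjunction from $\{\theta\}$ has \sop2 in $T^*$. It is also a conjunction from $\Delta$, contradicting tameness.
\end{proof}

We can now finish. List $\mathcal H$ as $\langle h_\xi:\xi<\lam\rangle$. By induction on $\xi$ we choose $i_\xi<\lam$ so that every finite intersection of the sets
\[
Y_\zeta=X\setminus[\eta_{i_\zeta}\unlhd h_\zeta]\qquad(\zeta\le\xi)
\]
is large. At stage $\xi$ there are fewer than $\lam$ finite intersections of earlier sets. All of them are large; for the empty intersection this is Claim \ref{c2}. Apply Claim \ref{c1} to each of them and $h_\xi$, and take $i_\xi$ above the resulting bounds.

A large set meets $\theta(X;a)$ for every $\theta$ and every $a\in P_\theta$. Hence some ultrafilter $D$ contains all the $Y_\xi$ and all the sets defined by members of $p$. Then $N_D$ realizes $p$, and it is admissible by \eqref{avoid}.
\end{proof}

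\begin{proof}[Proof of Theorem \ref{main}]
Call a finitely satisfiable set of formulas over $M^N$ a \emph{task} if it has size less than $\lam$, or if it is a $\Delta$-type for some tame $\Delta$ of size less than $\lam$. An admissible model has at most $2^\lam=\lam^+$ tasks. This is the only use of cardinal arithmetic.

By Propositions \ref{smalltypes} and \ref{step} and the usual bookkeeping, there is a continuous elementary chain $\langle N_\alpha:\alpha<\lam^+\rangle$ of admissible models in which every task over every $N_\alpha$ is realized at some later stage. Let $N$ be its union and put $M=M^N$.

Any $\lam$ elements of $N$ lie in some $N_\alpha$. So $M$ is $\lam$-compact, and it is $(\lam^+,\Delta)$-saturated for each tame $\Delta$ of size less than $\lam$. As $x\ne y$ is tame, $|M|=\lam^+$.

Suppose that $\Delta$ is not tame, and let $\theta$ be a conjunction from $\Delta$ with \sop2. The properties of $b^\theta$ transfer from $H(\chi)$ to $N$. So the set
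\[
q=\{\theta(x;b^\theta_{\eta_i}):i<\lam\}
\]
is finitely satisfiable, and it is equivalent to a $\Delta$-type of size at most $\lam$. If $c$ realized $q$ in $M$, then $\{\nu\in\Tr^N:\theta(c;b^\theta_\nu)\}$ would be a definable chain containing every $\eta_i$. Its greatest element would belong to some $N_\alpha$ and bound the $\eta_i$ there. So $M$ omits $q$.
\end{proof}

\begin{cor}\label{order}
Let $\lam$ be regular and uncountable, with $2^\lam=\lam^+$, and let $\kappa\le\lam$.
\begin{enumerate}
\item If $\psi$ has \sop2 in $T'$ and $(T',\psi)\lhd^*_{\lam^+,\kappa}(T,\ph)$, then some conjunction from $\{\ph\}$ has \sop2 in $T$.
\item Every theory of size at most $\lam$ has a $\lam$-compact model in which all interpreted \nsop2 theories of size less than $\lam$ have $\lam^+$-saturated models, and no interpreted theory with \sop2 does.
\item A countable theory is $\lhd^*_{\lam^+,\kappa}$-maximal among countable theories if and only if it has \sop2.
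\end{enumerate}
\end{cor}

\begin{proof}
Suppose $T^*$ interprets $T$. For a formula $\ph(x;y)$ of $T$, let $\ph^*(x;y)$ say that $x$ and $y$ lie in the interpreted structure and satisfy $\ph$ there. A set $\Delta$ is tame in $T$ if and only if $\Delta^*=\{\ph^*:\ph\in\Delta\}$ is tame in $T^*$. A model of $T^*$ is $(\lam^+,\Delta^*)$-saturated if and only if its interpreted model of $T$ is $(\lam^+,\Delta)$-saturated. If $T$ is \nsop2, the set of all its formulas $\ph(x;y)$, with $x$ a single variable, is tame. So (1) and (2) follow from Theorem \ref{main}. For (3), combine (2) with Fact \ref{known}(2).
\end{proof}

\begin{rmk}
Conjunctions cannot be dropped from the definition of tameness. In $(\mathbb Q,<)$ consider the formula
\[
(z=w\wedge x<y)\vee(z\ne w\wedge x>y).
\]
Among any three of its instances two are jointly consistent, so it does not have \sop2. But a conjunction of two instances defines an arbitrary bounded open interval, so that conjunction has \sop2. Nor can \sop2 be replaced by \sop1: the formula of \cite{AK} has \sop1 and is saturated in the model of Theorem \ref{main}.
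\end{rmk}

Finally we show that $\lam$ must be uncountable. The reason is the familiar one that coding countable sequences yields countable saturation; compare the treatment of unsupersimple theories in \cite{U}.

\begin{prp}\label{omega}
Let $T^*$ be the theory of the hereditarily finite sets, and let $\ph(x;y,z)$ say that $x$ is a function with $x(y)=z$. Then $\ph$ is tame, and every $(\aleph_1,\ph)$-saturated model of $T^*$ is $(\aleph_1,\psi)$-saturated for all $\psi$. As $T^*$ has \sop2, the conclusion of Theorem \ref{main} fails for $\lam=\aleph_0$, even when $\Delta$ is restricted to single formulas.
\end{prp}

\begin{proof}
Suppose $\ph$ is not tame. Then for some $k$ there are partial functions $g_\tau$, for $\tau\in2^{<\omega}$, each with at most $k$ points in its domain, which are compatible for comparable indices and incompatible for incomparable ones. Take $k$ least; clearly $k>0$.

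Each $g_\tau$ with $\tau\unrhd\langle1\rangle$ is defined at some point of $\operatorname{dom}g_{\langle0\rangle}$. So for one such point $d$, the set $S=\{\tau:d\in\operatorname{dom}g_\tau\}$ is dense above some node, which we may take to be a node $\tau_0\in S$. All $\tau\in S$ above $\tau_0$ have $g_\tau(d)=g_{\tau_0}(d)$, and these nodes contain a copy of $(2^{<\omega},\lhd,\perp)$. Deleting $d$ from the functions on this copy contradicts the minimality of $k$.

Now let $M$ be $(\aleph_1,\ph)$-saturated, and let $\{\psi(v;b_n):n<\omega\}$ be finitely satisfiable in $M$. There is $f\in M$ such that $f(n)$ codes $b_n$ for all standard $n$. In particular $M$ is nonstandard. The statement $\exists v\,\forall n<m\ \psi(v;f(n))$ holds for every standard $m$. By overspill it holds for some nonstandard $m$, and a witness $v$ realizes the type.
\end{proof}

The proof of Proposition \ref{step} needs $|N|\le\lam$, because each stage takes the supremum of one bound for every earlier finite intersection. On the other hand, a model which is $(\lam^+,\ph)$-saturated for the formula of Proposition \ref{omega} has at least $2^\lam$ elements. This is why the method stops at $2^\lam=\lam^+$.

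\begin{qst}
Does Theorem \ref{main} hold for some uncountable $\lam$ in ZFC, with the size of $M$ changed to $2^\lam$?
\end{qst}

\end{document}
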